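\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\pr}{\noindent{\bf Proof}. }
\newcommand{\rem}{\noindent{\bf Remark}. }
\newcommand{\rems}{\noindent{\bf Remarks}. }
\newcommand{\prt}[1]{\medskip\noindent\textbf{Part #1:} }
\newcommand{\done}{\hfill$\square$\bigskip}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\hs}{\hspace{0.8cm}}
\newcommand{\one}{\mathcal{O}(1)}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\bom}{\mathbf{\Omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
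\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hQ}{\hat{\mathcal{Q}}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}

\begin{document}

\title{Sharp regularity for multiscale minimizers in lattice QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider minimizers of the abelian lattice gauge action under multiscale block averaging constraints. These are the background fields in the renormalization group analysis of QED. Dimock, following Balaban, showed that in a suitable gauge they are locally $C^{1,\al}$ for $\al<1$. His theorem needs a scale parameter $M$ which is sufficiently large depending on the block ratio $L$, and all its bounds are proportional to $M$. We prove a sharp version in every dimension $n\geq 3$. Successive regions need only be $\max\{L-1,\ell_0\}$ blocks apart, with $\ell_0$ independent of $L$, and the result is false for $L-2$ blocks. The bounds on the potential, its derivative, and the H\"older norm of the derivative are of order $M$, $\log M$, and $1$. The derivative is log-Lipschitz, and no better modulus holds in any gauge. All bounds are exponentially local in the block field strength. The proof is self-contained and uses no random walk expansion.
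\end{abstract}

\section{Introduction}

Our subject is the gauge field of quantum electrodynamics (QED) on a Euclidean torus, as it appears in Balaban's renormalization group. Let $L\geq 3$ be odd and let $\cA$ be a real function on the bonds of a toroidal lattice with spacing $L^{-k}$. After $k$ steps the history of large and small fields is recorded by regions $\Om_1\supset\dots\supset\Om_k$. In the layer $\de\Om_j=\Om_j-\Om_{j+1}$ the field has been averaged over blocks of side $h_j=L^{-(k-j)}$, which gives a block field $A_j$. Write $A=\cQ_{k,\bom}\cA$ for the collection of these. The functional integral is expanded around a solution of the problem
\be \label{problem}
\textrm{minimize }\ \|d\cA\|^2\ \textrm{ subject to }\ \cQ_{k,\bom}\cA=A .
\ee
The fermions propagate in this background, so one has to know that it is smooth. The small field conditions bound $dA$ but not $A$, and the estimates must respect this.

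The best result we know for (\ref{problem}) is Theorem 1 of Dimock \cite{Dim20}, an input to his proof of ultraviolet stability in three dimensions \cite{Dim22}. It is the abelian counterpart of results of Balaban \cite{Bal85a}, \cite{Bal85b}. Suppose that $\Om_j$ is a union of cubes of side $Mh_j$, that $\Om_{j+1}$ is at distance at least $6Mh_j$ from $\Om_j^c$, and that $A_j$ is in axial gauge for $j<k$. For positive weights with $p_{j'}/p_j\leq L^{|j-j'|}$ put
\be \label{D}
\cD=\sup_{j'}\ L^{-\frac32(k-j')}p_{j'}^{-1}\sup_{\de\Om_{j'}}|dA_{j'}| .
\ee
The theorem says that if $M=L^m$ is sufficiently large, depending on $L$, then on an enlargement $\square^\dagger$ of each $Mh_j$ cube in $\de\Om_j$ a minimizer is gauge equivalent to a field $\cA'$ with
\be \label{old}
L^{-\frac12(k-j)}|\cA'|,\quad L^{-\frac32(k-j)}|\pa\cA'|,\quad L^{-(\frac32+\al)(k-j)}\|\pa\cA'\|_{(\al)}\ \leq\ C_0Mp_j\cD .
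\ee
Here $\|\cdot\|_{(\al)}$ is the H\"older seminorm of order $\al<1$, and $C_0$ depends on $L$.

We improve this as follows, in any dimension $n\geq3$ and with no gauge condition on $A$.
\begin{enumerate}
\item The regions may be arbitrary unions of blocks, separated by $\max\{L-1,\ell_0\}$ blocks, where $\ell_0$ does not depend on $L$. Thus for large $L$ every $M=L^m$ with $m\geq1$ is allowed. The estimates fail for a separation of $L-2$ blocks, so for $L>\ell_0$ the threshold is exact.
\item The factors $M,M,M$ in (\ref{old}) become $M,\log M,1$. The first is optimal. The second is optimal among gauges which depend linearly on $A$, and is optimal up to a factor $\log\log M$ among all gauges.
\item The H\"older modulus $t^\al$ is replaced by $t\log(1/t)$, and this is optimal.
\item The supremum in (\ref{D}) is replaced by one in which distant plaquettes are exponentially suppressed. The constants and the decay length are bounded by fixed powers of $L$.
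\end{enumerate}
Balaban's theorem \cite{Bal85b} also bounds the Laplacian of the potential, so a log-Lipschitz estimate is implicit there, with the factor $M$ and for large $M$. What is new in the third item is the uniform bound and its optimality. Our results concern only the abelian minimizer. Other steps in \cite{Dim20}, \cite{Dim22} have their own reasons for taking $M$ large.

The earlier proofs combine random walk expansions for Landau gauge Green's functions \cite{Bal84b} with an induction on $k$, and both ingredients need $M$ large. The single scale problem is treated in \cite{Bal84a}, \cite{BIJ85}, \cite{Dim18}, and related scalar and sigma model problems in \cite{DST23}, \cite{DST24}. Our strategy is instead to estimate the field strength directly. Up to a term controlled by $dA$, we write it as the derivative of a small potential whose block averages vanish. We then multiply this potential by an exponential weight and use it as a variation in (\ref{problem}). On a single scale this kind of argument is known in numerical homogenization. It goes back to M{\aa}lqvist and Peterseim \cite{MP14}, and versions for vector fields are in \cite{GHV18}, \cite{HLS25}. The main work here is to construct the potential for arbitrarily many scales, in such a way that all dependence on $L$ is confined to a bounded number of blocks around the boundaries $\pa\Om_j$. Crossing a layer then gains a factor exponentially small in its width, at a rate independent of $L$, and loses only a power of $L$.

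Section 2 develops block averaging for forms of any degree and ends with this construction, which is Lemma \ref{poincare}. Section 3 treats the minimizers. Theorem \ref{LOC} is the local bound on the field strength, Theorem \ref{REG} is the regularity theorem, and Theorem \ref{OPT} gives the examples showing optimality.
\bigskip

\textbf{Notation}:
\begin{enumerate}
\item $\one$ is a constant depending only on the dimension $n$. The letter $C$ denotes a constant, not always the same, which is at most $L^s$. Here $s$ depends only on $n$ and, from section \ref{pointwise} on, on an exponent $a$ introduced there.
\item Distances and lengths of paths are taken in the maximum norm. For an object with several components, $|\cdot|$ is the largest absolute value of a component. A norm $\|\cdot\|$ without a subscript is an $L^2$ norm or the associated operator norm.
\end{enumerate}

\section{Block averaging for forms}

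\subsection{block averaging}

Fix $n\geq3$, an odd $L\geq3$, and $1\leq k<N$. Let $\bbT=(\bbR/L^{N-k}\bbZ)^n$. For $0\leq j\leq k$ let $\bbT_j\subset\bbT$ be the lattice with spacing $h_j=L^{-(k-j)}$, and write $\eta=h_0$. A \textit{$j$-block} is a closed cube $B_j(y)$ of side $h_j$ centered at $y\in\bbT_j$. As $L$ is odd, no lattice site lies on the boundary of a block. So boundaries can be ignored in statements about supports.

A $q$-\textit{cell of level $j$} is a pair $c=(y,I)$ with $y\in\bbT_j$ and $I\subset\{1,\dots,n\}$, $|I|=q$. Its vertices are the points $y+h_j\sum_{\mu\in I'}e_\mu$ with $I'\subset I$. We write $[c]$ for the union of the $j$-blocks centered at the vertices. A $q$-\textit{form of level $j$} is a function $u(c)=u_I(y)$ on such cells, and $\|u\|^2=h_j^n\sum_c|u(c)|^2$. When we speak of supports, or multiply by a function on $\bbT$, the value $u_I(y)$ is located at $y$. With forward difference quotients $\pa_\mu$ we have $du=\sum_\mu dx_\mu\wedge\pa_\mu u$. We put $\de=d^T$, so that $d\de+\de d=-\Delta$ on each component. Forms are of level $0$ unless stated otherwise. For these
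\be \label{leibniz}
([d,\zeta]u)(x)=\sum_\mu\pa_\mu\zeta(x)\ dx_\mu\wedge u(x+\eta e_\mu).
\ee

In one dimension the average from level $i$ to level $j$ is defined on $0$-forms $u$ and $1$-forms $v$ by
\be
(Qu)(y)=\frac1m\sum_{x\in B_j(y)}u(x)\hs (Qv)(y)=\frac1{m^2}\sum_{x\in B_j(y)}\ \sum_{t=0}^{m-1}v(x+th_i),
\ee
where $m=L^{j-i}$ and $x$ runs over sites of level $i$. These operators commute with $d$, and a composition of averages is an average. In $n$ dimensions we take the tensor product. Let $\cQ$ be the average from any level to the next, and $\cQ_j$ the average from level $0$ to level $j$. Then
\be
\cQ_0=I\hs \cQ_{j+1}=\cQ\cQ_j\hs d\cQ_j=\cQ_jd\hs \|\cQ_j\|\leq1 .
\ee
On sites, bonds, and plaquettes these are the operators of \cite{Bal84a}, \cite{Dim20}. The value $(\cQ_jv)(c)$ is a convex combination of values of $v$ on cells which are parallel to $c$ and have all their vertices in $[c]$. Each weight is at most $(\eta/h_j)^n$.

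\subsection{extensions and homotopies}

An operator has \textit{range} $r$ if its output at any point depends only on its input within distance $r$ of that point.

\begin{lem} \label{tools} { \ }
\begin{enumerate}
\item For $0\leq j\leq k$ there are an operator $E_j$ from level $j$ to level $0$, and an operator $K_j$ on level $0$ which lowers the degree by one, such that
\be \label{hom1}
\cQ_jE_j=I\hs dE_j=E_jd\hs dK_j+K_jd=I-E_j\cQ_j\hs \cQ_jK_j=0 .
\ee
They have range $2h_j$, and $\|E_j\|\leq\one$, $\|K_j\|\leq\one h_j$.
\item For $0\leq j<k$ there are an operator $S_j$ from level $j+1$ to level $j$ with range $h_{j+1}$, and an operator $\ka_j$ on level $j$ with $\|\ka_j\|\leq Ch_j$, such that
\be \label{hom2}
d\ka_j+\ka_jd=I-S_j\cQ\hs \cQ\ka_j=0 .
\ee
The value $(\ka_ju)(c)$ depends on $u$ only on cells all of whose vertices lie in $(j+1)$-blocks containing a vertex of $c$.
\item Let $c$ be a cell of level $j\geq1$ and let $y$ be a vertex of $c$. There is a form $\beta$ such that $\cQ_j\beta$ is the indicator function of $c$, $|\beta|+h_j|d\beta|\leq\one$, and $\beta,d\beta$ vanish except on cells with all vertices in $B_j(y)$.
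\end{enumerate}
\end{lem}

\pr Start on the line. Let $E$ be a linear map from coarse $0$-forms to fine $0$-forms with $QE=I$ and $E1=1$. Every $1$-form on the line is the derivative of a $0$-form, unique up to a constant. So we can define $E$ and $K$ on $1$-forms by
\be
E(dg)=dEg\hs K(du)=u-EQu ,
\ee
and set $K=0$ on $0$-forms. The four identities (\ref{hom1}) follow at once. In the two cases below the operators have finite range and commute with coarse translations, so they pass to the circle.

Forms in $n$ dimensions are the graded tensor product of $n$ one dimensional complexes. Indicate the factor on which an operator acts by a superscript, and let $P^\mu=E^\mu Q^\mu$. Define
\be
E=E^1\cdots E^n\hs K=\sum_{\mu=1}^nP^1\cdots P^{\mu-1}K^\mu .
\ee
The $P^\mu$ commute with $d$, and $K^\mu$ anticommutes with $d^\nu$ for $\nu\neq\mu$. Hence
$dK+Kd=\sum_\mu P^1\cdots P^{\mu-1}(I-P^\mu)=I-EQ$. Also $QK=0$ because $Q^\mu K^\mu=0$.

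(1.) Take $E_0=I$ and $K_0=0$. For $j\geq1$ label the $m=L^j$ sites of a one dimensional block by $\sigma=0,\frac1{m-1},\dots,1$. Put
\be
b(\sigma)=6\,\frac{m-1}{m-2}\,\sigma(1-\sigma)\hs \vartheta(\sigma)=\sigma-\tfrac12b(\sigma).
\ee
Then $b$ has mean one and vanishes at the end sites, while $\vartheta$ has mean zero and goes from $0$ to $1$. Both are bounded by $\one$, with difference quotients bounded by $\one h_j^{-1}$. On $B_j(y)$ define
\be
Eg=g(y)+\big(g(y+h_j)-g(y)\big)\vartheta .
\ee
Then $QE=I$ and $E1=1$. The image under $E$ of the indicator of the bond $(y,y+h_j)$ is a $1$-form $b^+$, equal to $h_j\pa\vartheta$ on bonds inside $B_j(y)$ and zero elsewhere. So $E$ is bounded by $\one$ in both degrees. On $B_j(y)$ we have $|K(du)|\leq\one\,\eta\sum|du|$, with the sum over bonds in $B_j(y)\cup B_j(y+h_j)$. This gives $\|K\|\leq\one h_j$ and the stated range. The bounds carry over to the tensor product.

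(2.) Use the same construction between levels $j$ and $j+1$, now extending a $0$-form as a constant on each block. Call the resulting operators $S_j,\ka_j$. (These are the extension and the potential familiar from the axial gauge \cite{BIJ85}.) In one dimension the extension of a $1$-form lives on the bonds joining two blocks and has norm $L^{\frac12}$, and $\|K\|\leq\one h_{j+1}$. Thus $\|\ka_j\|\leq Ch_j$. Each of the one dimensional operators $I,EQ,K$ has the stated dependence property, and so their tensor products have it too.

(3.) The mirror image $b^-$ of $b^+$ in $B_j(y)$ has as its average the indicator of the bond $(y-h_j,y)$. Let $\beta$ be the product of a factor $b^+$ or $b^-$ for each direction of $c$ and a factor $b$ for each remaining direction.
\done

\subsection{multiscale averaging} \label{multi}

Let $\bom$ be a sequence $\bbT=\Om_0\supset\Om_1\supset\dots\supset\Om_k\supset\Om_{k+1}=\emptyset$ in which $\Om_j$ is a union of $j$-blocks. The only geometric assumption is the separation condition
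\be \label{sep}
\textrm{dist}(\Om_{j+1},\Om_j^c)\geq\ell h_j .
\ee
It is vacuous if either set is empty. In \cite{Dim20} one has $\ell=6M$. The sets $\de\Om_j=\Om_j-\Om_{j+1}$, $0\leq j\leq k$, are called \textit{layers}.

A cell of level $j$ is \textit{constrained} if it has no vertex in $\Om_{j+1}$. It is \textit{active} if in addition it has a vertex in $\Om_j$. For each active cell $c$ we fix such a vertex $y_c\in\de\Om_j$, and we write $j(c)=j$ and $h_c=h_j$. The multiscale average of a form $v$ is the function on active cells
\be
(\cQ_{k,\bom}v)(c)=(\cQ_{j(c)}v)(c).
\ee
Suppose $c$ is of level $j$ and is constrained but not active. Then $[c]$ lies outside $\Om_j$, so $(\cQ_jv)(c)$ is a combination of averages over constrained cells of level $j-1$. By induction $\cQ_{k,\bom}v$ determines the averages over all constrained cells. The faces of a constrained cell are constrained. Therefore the space
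\be
\cW=\ker\cQ_{k,\bom}
\ee
of forms of all degrees satisfies $d\cW\subset\cW$.

For a $1$-form $\cA$ the field $A=\cQ_{k,\bom}\cA$ is the one in (\ref{problem}). On an active plaquette $p$ we define
\be
dA(p)=(d\cQ_{j(p)}\cA)(p)=(\cQ_{k,\bom}\,d\cA)(p).
\ee
This depends only on $A$, and it agrees with the convention of \cite{Dim20} for plaquettes crossing $\pa\Om_j$. We call $\cA$ a \textit{minimizer} if it solves (\ref{problem}). Equivalently
\be \label{EL}
\langle d\cA,d\cZ\rangle=0\hs\textrm{for all $1$-forms }\cZ\in\cW .
\ee

Let $h(x)=h_j$ for $x\in\de\Om_j$. We use a continuum version of Balaban's scaled distance \cite{Bal84b}:
\be
d_\bom(x,x')=\inf_{\Gamma:x\to x'}\int_\Gamma\frac{|dz|}{h(z)} .
\ee
With the conventions $h_{-1}=h_0$ and $\Om_{-1}=\bbT$, the following facts are immediate from the definition and (\ref{sep}). We use them freely.
\begin{itemize}
\item If $x\in\Om_j$ and $|x-x'|\leq th_{j-1}$ with $t<\ell$, then $x'\in\Om_{j-1}$ and $d_\bom(x,x')\leq t$.
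\item Points in two touching $j$-blocks of $\Om_j$ have $d_\bom\leq2$, and the centers have $d_\bom\leq1$.
\item A path from $\Om_j^c$ to $\Om_{j+1}$ has scaled length at least $\ell$ inside $\de\Om_j$. Hence points with $d_\bom<\ell$ lie in equal or adjacent layers, and distinct boundaries $\pa\Om_j$ are at scaled distance at least $\ell$.
\end{itemize}

A function $f$ on active cells has the norm $\|f\|^2=\sum_ch_c^n|f(c)|^2$, and its value $f(c)$ is located at $y_c$. The \textit{scaled range} of an operator is its range measured with $d_\bom$.

\begin{lem} \label{conj}
Let $T$ have scaled range $r<\ell$, and let $|\rho(x)-\rho(x')|\leq d_\bom(x,x')$. Then
\be
\|e^\rho Te^{-\rho}\|\leq(2r+3)e^{r+2}\|T\|\hs\|hTh^{-1}\|\leq3L\|T\| .
\ee
\end{lem}

\pr Let $1_i$ be the indicator of $\{i\leq\rho<i+1\}$. Then $T$ is the sum over $|m|\leq r+1$ of the operators $\sum_i1_{i+m}T1_i$. Each of these is an orthogonal direct sum, and after conjugation its norm is at most $e^{|m|+1}\|T\|$. For the second bound use the indicators of the layers, for which only $|m|\leq1$ occurs.
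\done

\subsection{truncated averages}

From here through section \ref{regsec} we assume $\ell\geq100$.

The operator $\cQ_{k,\bom}$ does not have scaled range $\one$, because a cell crossing $\pa\Om_j$ reaches $L$ blocks into the next layer. We repair this by the truncation used for hierarchical splines \cite{GJS12}; see \cite{ESSTV} for complexes of such splines. Let $\Theta_j$ be the operator on forms of level $j-1$ which keeps the values on cells with a vertex in $\Om_j$ and sets the others to zero. For an active cell $c$ of level $j$ define
\be
(\hQ v)(c)=\begin{cases}v(c)&j=0\\(\cQ\,\Theta_j\cQ_{j-1}v)(c)&j\geq1 .\end{cases}
\ee
If $[c]\subset\Om_j$ this is just $(\cQ_jv)(c)$.

For $j\geq1$ let $\beta_c$ be the form of Lemma \ref{tools}(3) with $y=y_c$. For $j=0$ let $\beta_c$ be the indicator of $c$. Put $\cB f=\sum_cf(c)\beta_c$. The supports of the $\beta_c$ and $d\beta_c$ have overlap $\one$. Hence $\cB$ and $d\cB$ have scaled range $2$ and
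\be \label{Bbound}
\|\cB\|\leq\one\hs\|d\cB h\|\leq\one .
\ee

\begin{lem} \label{trunc} { \ }
\begin{enumerate}
\item $(\hQ v)(c)$ is a combination of values of $v$ at points $x\in[c]$ with $d_\bom(x,y_c)\leq4$ and $h(x)\leq h_c$. The weights lie in $[0,(\eta/h_c)^n]$ and their sum is at most one. Each $x$ occurs for at most $\one$ cells, and $\|h^{-1}\hQ h\|\leq\one$.
\item $\ker\hQ=\cW$ and $\hQ\cB=I$. Hence $\Pi=I-\cB\hQ$ is a projection onto $\cW$.
\item If $\ell\geq L-1$ then $|(\hQ v)(c)|\leq2\max|(\cQ_{k,\bom}v)(c')|$, where the maximum is over active cells $c'$ of level $j(c)$ or $j(c)-1$ with $d_\bom(y_c,y_{c'})\leq L$.
\end{enumerate}
\end{lem}

\pr Let $j=j(c)$.

(1.) The claims about a single cell are clear for $j=0$. For $j\geq1$ the weights are nonnegative and no larger than those of $\cQ_j$. A contributing point $x$ is within $\frac32h_{j-1}$ of a site in $\Om_j\cap[c]$. The $j$-block of this site touches $B_j(y_c)$, so $d_\bom(x,y_c)\leq4$. Since $[c]$ lies outside $\Om_{j+1}$ we have $h(x)\leq h_c$. A given $x$ therefore contributes to at most two levels, and to $\one$ cells of each. The norm bound follows from Jensen's inequality.

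(2.) Suppose the averages of $v$ vanish on all constrained cells of level $j-1$. Then $\Theta_j\cQ_{j-1}v=\cQ_{j-1}v$, so $\hQ v$ and $\cQ_{k,\bom}v$ agree on level $j$. Induction on $j$ gives $\ker\hQ=\cW$.

Next we evaluate $\hQ\beta_c$ on an active cell $c'$ of level $i$. If $i<j$ we get zero, because $[c']$ lies outside $\Om_j$. If $i=j$ we get $\de_{cc'}$, because for $j\geq1$ the form $\beta_c$ is supported in $\Om_j$ and $\Theta_j$ has no effect. If $i=j+1$ we get zero, because $c$ has no vertex in $\Om_{j+1}$ and so $\Theta_{j+1}\cQ_j\beta_c=0$. If $i\geq j+2$ we get zero, because $d_\bom(y_c,y_{c'})\geq\ell$.

(3.) We may assume $j\geq1$. The difference $(\cQ_jv)(c)-(\hQ v)(c)$ is a combination, with nonnegative weights of sum at most one, of values $(\cQ_{j-1}v)(c')$. Here $c'$ is a constrained cell of level $j-1$, parallel to $c$, with all vertices in $[c]$. We claim that $c'$ is active.

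In a direction not belonging to $c$, the coordinate of $c'$ lies within the interval of $B_j(y_c)$. In a direction belonging to $c$, the cell $c'$ has two consecutive coordinates in the interval of $[c]$. One of them is within $(L-\frac32)h_{j-1}$ of the interval of $B_j(y_c)$. So $c'$ has a vertex $y'$ within this distance of $B_j(y_c)$. Since $L-\frac32<\ell$ we have $y'\in\Om_{j-1}$, and the claim follows. Moreover $d_\bom(y_c,y')\leq L-1$ and $d_\bom(y',y_{c'})\leq1$.
\done

\subsection{a multiscale Poincar\'e lemma}

Let $\Si(r)$ be the set of points within scaled distance $r$ of $\bigcup_j\pa\Om_j$. The next lemma solves $dz=w$ inside $\cW$. It is essential that the bound on $V$ does not depend on $L$.

\begin{lem} \label{poincare}
There are operators $V,V'$ of scaled range $16$ with
\be
\|h^{-1}V\|\leq\one\hs\|h^{-1}V'\|\leq C\hs V'=1_{\Si(30)}V'
\ee
and the following property. If $w\in\cW$ has positive degree and $dw=0$, then $z=(V+V')w$ satisfies $z\in\cW$ and $dz=w$.
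\end{lem}

\pr We first solve the equation near the boundaries $\pa\Om_j$, and then deal with the remainder one layer at a time. Throughout, $w$ is as in the statement.

\prt{I} For $0\leq j<k$ let $t_j(x)=d_\bom(x,\pa\Om_{j+1})$, which is infinite if the boundary is empty. Let $\zeta_j$ be $1$ for $t_j\leq20$, $0$ for $t_j\geq21$, and $21-t_j$ in between. The sets $\{t_j\leq40\}$ are disjoint and lie in $\de\Om_j\cup\de\Om_{j+1}$. In particular $|\pa\zeta_j|\leq h_j^{-1}$. Define
\be
H_j=K_j+E_j\ka_j\Theta_{j+1}\cQ_j .
\ee
Then $\|H_j\|\leq Ch_j$. The dependence property in Lemma \ref{tools}(2) gives
\be \label{preserve}
\ka_j\Theta_{j+1}=\Theta_{j+1}\ka_j\Theta_{j+1}.
\ee

If $t_j(x)\leq22$, then $(H_ju)(x)$ depends on $u$ only within scaled distance $8$ of $x$. For $K_j$ this is clear from its range. For the second term, (\ref{preserve}) and the dependence property show that the input point and the output point are each within $3h_j$ of a point of $\Om_{j+1}$, and that these two points lie in touching $(j+1)$-blocks.

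Put $v_j=H_jw$. Since $w\in\cW$ we have $\Theta_{j+1}\cQ_jw=\cQ_jw$. Using $dw=0$, (\ref{hom1}), (\ref{hom2}), and (\ref{preserve}) we find
\be \label{vj}
dv_j=w-E_jS_j\cQ_{j+1}w\hs\cQ_jv_j=\ka_j\cQ_jw=\Theta_{j+1}\cQ_jv_j\hs\cQ_{j+1}v_j=0 .
\ee
The form $\cQ_{j+1}w$ vanishes on cells without a vertex in $\Om_{j+2}$. So $E_jS_j\cQ_{j+1}w$ is supported within $3h_{j+1}$ of $\Om_{j+2}$, and $dv_j=w$ on the support of $\zeta_j$.

We also have
\be \label{novio}
(\hQ v_j)(c)=0\hs\textrm{if }t_j(y_c)\leq16 .
\ee
Indeed such a cell has level $j$ or $j+1$. In the first case $[c]\subset\Om_j$, so the value is $(\cQ_jv_j)(c)$. This vanishes by (\ref{vj}), since $c$ has no vertex in $\Om_{j+1}$. In the second case the value is $(\cQ\Theta_{j+1}\cQ_jv_j)(c)=(\cQ_{j+1}v_j)(c)=0$.

\prt{II} Define
\be
U=\sum_j\zeta_jH_j\hs T=\sum_j\big(\zeta_j+[d,\zeta_j]H_j\big)-d\cB\hQ U .
\ee
Terms with different $j$ act in disjoint regions. By (\ref{leibniz}), (\ref{Bbound}), and Lemmas \ref{conj} and \ref{trunc}, the operators $\Pi U$ and $T$ have scaled range $14$, their outputs are supported in $\Si(27)$, and
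\be \label{UT}
\|h^{-1}\Pi U\|\leq C\hs\|T\|\leq C .
\ee

Let $z'=\Pi Uw\in\cW$. Since $\zeta_jdv_j=\zeta_jw$, we have $dz'=Tw$. By (\ref{novio}) and Lemma \ref{trunc}(1), $(\hQ\zeta_jv_j)(c)$ can be nonzero only if $16<t_j(y_c)\leq25$. So $d\cB\hQ Uw$ vanishes on $\Si(12)$. On this set the commutator terms vanish too, and $\sum_j\zeta_j=1$. Hence
\be
w'=w-dz'=w-Tw
\ee
is a closed element of $\cW$ which vanishes on $\Si(12)$.

\prt{III} For $0\leq j\leq k$ let $Y_j=\de\Om_j-\Si(12)$ and $w_j=1_{Y_j}w'$, so that $w'=\sum_jw_j$. All points within $12h_j$ of $Y_j$ lie in $\de\Om_j$. It follows that each $w_j$ is closed.

It also follows that $\cQ_jw_j=0$. For if $c$ has level $j$ and $[c]$ meets $Y_j$, then $[c]\subset\de\Om_j$ and $(\cQ_jw_j)(c)=(\cQ_jw')(c)=0$. Now (\ref{hom1}) gives $w_j=dK_jw_j$.

The averages of $K_jw_j$ of level $i\geq j$ vanish because $\cQ_jK_j=0$. Its averages over constrained cells of level $i<j$ vanish because it is supported in $\Om_j$. Thus $K_jw_j\in\cW$.

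Finally put
\be
V=\sum_jK_j1_{Y_j}\hs V'=\Pi U-VT .
\ee
Then $(V+V')w=z'+Vw'$ lies in $\cW$, and its derivative is $w$. The terms of $V$ act in different layers, so $V$ has scaled range $2$ and $\|h^{-1}V\|\leq\one$. The statements about $V'$ follow from this and Part II.
\done

\section{Estimates for minimizers}

Let $\cA$ be a minimizer, in any gauge. Write $\cF=d\cA$ for its field strength and $\cJ=\de\cF$ for its current.

\subsection{a weighted estimate}

Fix $\La=L^s$, with $s\geq1$ depending only on $n$, such that $\|h^{-1}V'\|\leq\La/L$ in Lemma \ref{poincare}. We introduce a second distance in which travel near the boundaries is discounted:
\be
d^*(x,x')=\inf_{\Gamma:x\to x'}\int_\Gamma\frac{\theta(z)\,|dz|}{h(z)}\hs
\theta=\begin{cases}\La^{-1}&\textrm{on }\Si(40)\\1&\textrm{elsewhere.}\end{cases}
\ee
Thus $\La^{-1}d_\bom\leq d^*\leq d_\bom$.

\begin{lem} \label{agmon}
There is an $\ep\in(0,1)$ depending only on $n$ such that, if $|\rho(x)-\rho(x')|\leq\ep\,d^*(x,x')$ for all $x,x'$, then
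\be
\|e^\rho\cF\|\leq C\|e^\rho\hQ\cF\| .
\ee
\end{lem}

\pr \textbf{Part I:} We first remove the block averages of $\cF$. Let $f=\hQ\cF$. Since $d\cF=0$, the $3$-form $d\cB f=-d\Pi\cF$ is a closed element of $\cW$. By Lemma \ref{poincare} the form
\be
\cF_0=\cB f-(V+V')\,d\cB f
\ee
is closed, and $\cF-\cF_0\in\cW$. The operator $h^{-1}(V+V')d\cB h$ has norm at most $C$ and scaled range $18$. Both parts of Lemma \ref{conj} then give
\be \label{F0}
\|e^\rho\cF_0\|\leq C\|e^\rho f\| .
\ee

Apply Lemma \ref{poincare} again, to $\cF-\cF_0$. We obtain $\cZ\in\cW$ with $d\cZ=\cF-\cF_0$. Let $\theta'$ be $L/\La$ on $\Si(30)$ and $1$ elsewhere. Then $\|\theta'h^{-1}(V+V')\|\leq\one$, and by Lemma \ref{conj}
\be \label{Z}
\|\theta'h^{-1}e^\rho\cZ\|\leq\one\|e^\rho(\cF-\cF_0)\| .
\ee

\prt{II} Let $\chi=e^{2\rho}$ and use the variation $\Pi(\chi\cZ)\in\cW$ in (\ref{EL}). This gives
\be \label{test}
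\|e^\rho\cF\|^2=\langle\cF,\chi\cF_0\rangle-\langle\cF,[d,\chi]\cZ\rangle+\langle\cF,d\cB\hQ(\chi\cZ)\rangle .
\ee

Consider the second term, and let $x'=x+\eta e_\mu$. If $x'\in\Si(30)$, the bond from $x$ to $x'$ lies in $\Si(40)$ and $h\geq h(x')/L$ along it. Otherwise $h$ is constant along the bond. In both cases $|\rho(x')-\rho(x)|\leq\ep\eta\,\theta'(x')/h(x')$. Therefore
\be
|\pa_\mu\chi(x)|\leq\one\,\ep\,e^{\rho(x)+\rho(x')}\,\theta'(x')/h(x'),
\ee
and (\ref{leibniz}) yields
\be \label{err1}
\|e^{-\rho}[d,\chi]\cZ\|\leq\one\,\ep\,\|\theta'h^{-1}e^\rho\cZ\| .
\ee

In the third term we may replace $\chi$ by $\chi-\chi(y_c)$ when evaluating $\hQ(\chi\cZ)$ on $c$, because $\hQ\cZ=0$. A contributing point $x$ has $d_\bom(x,y_c)\leq4$. If $x\in\Si(30)$, then nearly minimal paths from $x$ to $y_c$ stay in $\Si(40)$. So in all cases $d^*(x,y_c)\leq4\theta'(x)$. As the weights of $\hQ$ are nonnegative we get, with absolute values taken componentwise,
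\be
e^{-\rho(y_c)}\,|\hQ(\chi\cZ)(c)|\leq\one\,\ep\ \hQ\big(\theta'e^\rho|\cZ|\big)(c).
\ee
By (\ref{Bbound}) and Lemmas \ref{conj} and \ref{trunc}(1),
\be \label{err2}
\|e^{-\rho}d\cB\hQ(\chi\cZ)\|\leq\one\|e^{-\rho}h^{-1}\hQ(\chi\cZ)\|\leq\one\,\ep\,\|\theta'h^{-1}e^\rho\cZ\| .
\ee

Insert (\ref{Z}), (\ref{err1}), (\ref{err2}) in (\ref{test}). The result is
\be
\|e^\rho\cF\|\leq\|e^\rho\cF_0\|+\one\,\ep\,\big(\|e^\rho\cF\|+\|e^\rho\cF_0\|\big).
\ee
Choose $\ep$ so that $\one\ep\leq\frac12$. Then $\|e^\rho\cF\|\leq3\|e^\rho\cF_0\|$, and (\ref{F0}) finishes the argument.
\done

\subsection{pointwise estimates} \label{pointwise}

Regard fields as periodic functions on $\eta\bbZ^n$. Convolutions and $L^1$ norms on this lattice carry the weight $\eta^n$. The decaying fundamental solution $G$ of $-\Delta$ satisfies the standard bounds
\be \label{green}
|\pa^mG(x)|\leq\one(\eta+|x|)^{2-n-m}\hs m\leq3 .
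\ee
To see this, scale to $\eta=1$ and split the Fourier integral smoothly into shells $|\xi|\sim2^{-i}$, $i\geq0$. After integration by parts a shell contributes at most $\one2^{-i(n-2+m)}(1+2^{-i}|x|)^{-n-2}$, and the sum over $i$ gives (\ref{green}).

Given $r\geq\eta$ we split $G=G_1+G_2$, where $G_1(x)=\psi(x/r)G(x)$. Here $\psi$ is a fixed smooth function which is $1$ for $|x|\leq1$ and $0$ for $|x|\geq2$. Then $G_1$ also satisfies (\ref{green}), and
\be \label{green2}
|\pa^mG_2(x)|\leq\one(r+|x|)^{2-n-m}\hs m\leq3 .
\ee

Now fix an exponent $a\geq0$ and put $\ga=\ep/(2\La)$. The size of $dA$ as seen from a point $x\in\de\Om_j$ is defined by
\be \label{localnorm}
\|dA\|_x=\sup_p\ L^{-a|j-j(p)|}\ e^{-\ga d_\bom(x,y_p)}\ |dA(p)| ,
\ee
where $p$ runs over all active plaquettes.

\begin{thm} \label{LOC} (locality) There is an $\ell_0$, depending only on $n$ and $a$, with the following property. If (\ref{sep}) holds with
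\be \label{threshold}
\ell\geq\max\{L-1,\ell_0\}
\ee
then every minimizer satisfies
\be \label{loc}
|d\cA(x)|+h(x)\,|\de d\cA(x)|\leq C\|dA\|_x\hs x\in\bbT_0 .
\ee
\end{thm}

\pr \textbf{Part I:} We reduce to an $L^2$ bound. Let $x\in\de\Om_j$, and let $1_{x,t}$ be the indicator of $\{d_\bom(x,\cdot)\leq t\}$. Take $v$ to be $\eta^{-n}$ times the indicator of the bond $(x,x+\eta e_\mu)$. Since $\Pi v\in\cW$, equation (\ref{EL}) gives
\be
\cJ_\mu(x)=\langle\cF,dv\rangle=\sum_c(\hQ v)(c)\,\langle\cF,d\beta_c\rangle .
\ee
By Lemma \ref{trunc}(1) there are $\one$ terms. In each of them $h_c\geq h(x)$, $|(\hQ v)(c)|\leq h_c^{-n}$, and $\|d\beta_c\|\leq\one h_c^{n/2-1}$. Hence
\be \label{J}
|\cJ(x)|\leq\one h(x)^{-1-n/2}\|1_{x,6}\cF\| .
\ee

Next take $r=h_{j-1}$ and $\varphi=-\Delta G_2$. This function is supported in the cube of radius $3r$ and is bounded by $\one r^{-n}$. Since $-\Delta\cF=d\cJ$ we have $\cF=\varphi*\cF+d(G_1*\cJ)$. Also $\|\pa G_1\|_1\leq\one r$. So
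\be
|\cF(x)|\leq\one\Big(r^{-n/2}\|1_{x,3}\cF\|+r\|1_{x,3}\cJ\|_\infty\Big).
\ee
Combine this with (\ref{J}), and apply Lemma \ref{agmon} with $\rho=-\ep d^*(x,\cdot)$. We get
\be \label{step}
|\cF(x)|+h_j|\cJ(x)|\leq Ch_j^{-n/2}\|1_{x,9}\cF\|\leq Ch_j^{-n/2}\|e^\rho\hQ\cF\| .
\ee

We have $\ga L\leq1$ and $\ga d_\bom\leq\frac12\ep d^*$. So Lemma \ref{trunc}(3) shows that
\be
|(\hQ\cF)(p)|\leq CL^{a|j-j(p)|}e^{\frac12\ep d^*(x,y_p)}\|dA\|_x .
\ee
After substituting in (\ref{step}), it remains to prove
\be \label{sum}
\sum_pL^{(n+2a)|j-j(p)|}\ e^{-\ep d^*(x,y_p)}\leq C .
\ee

\prt{II} Choose $\ell_0\geq100$ so that
\be \label{ell0}
(t+1)^{3n+2a}e^{-\ep(t-80)}\leq\tfrac12\hs\textrm{for all }t\geq\ell_0 .
\ee
This choice does not involve $L$, because $\ep$ does not. Condition (\ref{sep}) stays true when $\ell$ is decreased, so we may assume equality in (\ref{threshold}). Then $\ell\leq C$ and $L\leq\ell+1$.

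Consider a path from $\Om_i^c$ to $\Om_{i+1}$. Along it the function $h_i^{-1}\textrm{dist}(\cdot,\Om_i^c)$ goes from $0$ to at least $\ell$. While its value is in $(40,\ell-40)$, the path is in $\de\Om_i-\Si(40)$. So every layer which a path crosses completely contributes at least $\ell-80$ to its $d^*$ length.

For $m=0,1,2,\dots$ collect the plaquettes with $m\leq d^*(x,y_p)/(\ell-80)<m+1$. For such a plaquette there is a path from $x$ to $y_p$ of $d^*$ length less than $(m+1)(\ell-80)$. It crosses at most $m$ layers completely, and so it stays in layers $\de\Om_i$ with $|i-j|\leq m+1$. Therefore
\be
|j(p)-j|\leq m+1\hs|x-y_p|\leq(m+1)\,\ell\La L^{m+1}h_j .
\ee
These points $y_p$ lie in a lattice with spacing at least $L^{-m-1}h_j$, and each belongs to at most $\one$ active plaquettes. So the number of plaquettes collected is at most $\one\big((m+1)\ell\La L^{2m+2}\big)^n$. The sum in (\ref{sum}) is thus bounded by
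\be
\one(\ell\La)^nL^{3n+2a}\sum_{m=0}^\infty(m+1)^n\Big(L^{3n+2a}e^{-\ep(\ell-80)}\Big)^m .
\ee
By (\ref{ell0}) this is at most $C$.
\done

\subsection{regularity} \label{regsec}

We now pass from the field strength to the potential. Fields are still regarded as periodic on $\eta\bbZ^n$, and cubes have their corners in this lattice. For a cube $X$ let $\|dA\|_X=\sup_{x\in X}\|dA\|_x$. Define
\be
\omega(t)=\min\{t,1\}\,\big(1+|\log t|\big).
\ee

\begin{thm} \label{REG} (regularity) Assume (\ref{sep}) and (\ref{threshold}). Let $0\leq j\leq k$ and $R\geq2$, and let $X\subset\Om_j$ be a cube of side at most $Rh_j$. Then every minimizer is gauge equivalent on $X$ to a field $\cA'$ which depends linearly on $dA$, has $\de\cA'=0$, and satisfies for $x,x'\in X$
\be \label{reg}
\begin{split}
|\cA'(x)|&\leq CRh_j\,\|dA\|_X\\
|\pa\cA'(x)|&\leq C\log R\ \|dA\|_X\\
|\pa\cA'(x)-\pa\cA'(x')|&\leq C\,\omega\big(|x-x'|/h_j\big)\,\|dA\|_X .
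\end{split}
\ee
\end{thm}

\rems
\begin{enumerate}
\item To compare with (\ref{old}) take $n=3$ and $a=\frac52$. For $x\in\de\Om_i$ the condition on the weights gives $\|dA\|_x\leq L^{\frac32(k-i)}p_i\cD$, and the right side decreases with $i$. Apply the theorem to $X=\square^\dagger\subset\Om_{j-1}$, with $R=\one L^2M$. Since $\omega(t)\leq t^\al/(\al(1-\al))$ for all $t>0$ and $0<\al<1$, we obtain
\be
\begin{split}
L^{-\frac12(k-j)}|\cA'|&\leq CM\,p_j\cD\\
L^{-\frac32(k-j)}|\pa\cA'|&\leq C\log M\ p_j\cD\\
L^{-(\frac32+\al)(k-j)}\|\pa\cA'\|_{(\al)}&\leq\frac{C}{\al(1-\al)}\,p_j\cD .
\end{split}
\ee
This holds for every $M=L^m$ with $m\geq1$ and $6M\geq\ell_0$, where $\ell_0$ is now an absolute constant.
\item In this comparison we read the theorem of \cite{Dim20} with two conventions taken from its proof. The supremum (\ref{D}) includes $j'=0$, and $\square^\dagger$ lies in $\Om_{j-1}$. Some restriction of the second kind is necessary, since (\ref{D}) allows much larger field strengths in the finer layers.
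\end{enumerate}

\pr \textbf{Part I:} Let $r=h_{j-1}$, and let $X^+$ be the enlargement of $X$ by $10r$ in every direction. Its side $D$ satisfies $20r\leq D\leq11Rh_j$. A point $x\in X^+$ has $h(x)\geq r$ and is within scaled distance $10$ of $X$, so $\|dA\|_x\leq C\|dA\|_X$. By Theorem \ref{LOC}
\be \label{nu}
\nu\equiv\sup_{X^+}\big(|\cF|+r|\cJ|\big)\leq C\|dA\|_X .
\ee

Transform $\cA$ on $X^+$ to the axial gauge based at a corner. By Stokes' theorem the result is bounded by $\one D\nu$. Extend it to $\eta\bbZ^n$ by pulling back under the map which moves each coordinate to the nearest value allowed in $X^+$. A bond or plaquette is either sent to one in $X^+$ or collapsed, and in the latter case it receives the value zero. So the extension is still bounded by $\one D\nu$, and its field strength is bounded by $\nu$.

Multiply the extension by a cutoff which is $1$ on $X^+$, vanishes at distance $D$ from $X^+$, and has Lipschitz constant $D^{-1}$. Let $\cF^\#$ be the field strength of the product. It is closed, equals $\cF$ on plaquettes in $X^+$, is supported in a cube of side $4D$, and satisfies $|\cF^\#|\leq\one\nu$. Define
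\be
\cA'=\de(G*\cF^\#).
\ee
Then $\de\cA'=0$ and $d\cA'=-\Delta(G*\cF^\#)=\cF^\#$. So $\cA-\cA'$ is closed on the cube $X^+$, and hence is a gradient there. The construction is linear in $\cF$. Minimizers form a linear space, so $\cF$ is a linear function of $dA$ by (\ref{loc}).

\prt{II} Within distance $r$ of $X$ we have
\be \label{split}
\cA'=G_1*\cJ+\de(G_2*\cF^\#),
\ee
and only values of $\cJ$ in $X^+$ enter the first term. From (\ref{green}) and (\ref{green2})
\be
\begin{split}
\|G_1\|_1\leq\one r^2\hs&\|\pa G_1\|_1\leq\one r\\
\|1_{|x|\leq5D}\,\pa G_2\|_1\leq\one D\hs&\|1_{|x|\leq5D}\,\pa^2G_2\|_1\leq\one\log(D/r).
\end{split}
\ee
Hence $|\cA'|\leq\one D\nu$ and $|\pa\cA'|\leq\one\log(D/r)\,\nu$ on $X$. As $D/r\leq11LR$, the first two bounds in (\ref{reg}) follow from (\ref{nu}).

For the third bound let $z=x-x'$ and $\tau=|z|$. To estimate the difference between a kernel and its translate by $z$, we bound the two terms separately within distance $2\tau$ of the origin. Outside this region we use one more derivative and gain a factor $\tau$. By (\ref{green}) and (\ref{green2}) this gives
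\be
\begin{split}
\|\pa G_1(\cdot+z)-\pa G_1\|_1&\leq\one\,\tau\big(1+\log(r/\tau)\big)\hs\textrm{for }\tau\leq r\\
\|\pa^2G_2(\cdot+z)-\pa^2G_2\|_1&\leq\one\log(1+\tau/r)\hs\hs\textrm{for all }\tau .
\end{split}
\ee
For $\tau\geq r$ the first norm is at most $\one r$. So (\ref{split}) yields $|\pa\cA'(x)-\pa\cA'(x')|\leq\one\,\omega(\tau/r)\,\nu$. Finally $\omega(\tau/r)\leq L\,\omega(\tau/h_j)$.
\done

\subsection{optimality}

\begin{thm} \label{OPT} (optimality) Below, $c_1>0$ depends only on $n$ and $L$.
\begin{enumerate}
\item For every $k\geq2$ there are a sequence $\bom$ satisfying (\ref{sep}) with $\ell=L-2$ and a minimizer with the following properties: $|dA|\leq1$ on level $0$, $dA=0$ on all other levels, and $|d\cA(x)|\geq(2L)^{-2}$ at some $x\in\Om_{k-1}$.
\item Let $\Om_k=\bbT$, let $R$ be a large integer with $2R+6<L^{N-k}$, and let $X=[-3,R+3]^n$. For each of the inequalities
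\be
\sup_X|\cA'|\geq\frac R4\hs\hs\sup_X|\pa\cA'|\geq c_1\frac{\log R}{\log\log R}
\ee
there is a minimizer with $|dA|\leq1$ such that the inequality holds for every $\cA'$ gauge equivalent to it on $X$. If $\cA'$ is chosen to depend linearly on $A$, then $\sup_X|\pa\cA'|\geq c_1\log R$ for some $A$ with $|dA|\leq1$.
\item Let $\Om_k=\bbT$ and $N=k+1$. There are minimizers $\cA_k$, $k=1,2,\dots$, whose block fields satisfy $|dA|\leq1$ and for which
\be
\liminf_{k\to\infty}\ \sup_{|x-x'|\leq2t}|d\cA_k(x)-d\cA_k(x')|\geq c_1\,t\log(1/t)
\ee
for all small $t>0$. The points $x,x'$ can be taken in a fixed cube of side $2$.
\end{enumerate}
\end{thm}

\rems
\begin{enumerate}
\item In the first example $\|dA\|_x\leq L^{-a(k-1)}e^{-\ga(k-2)}$. So for $\ell=L-2$ neither Theorem \ref{LOC} nor Theorem \ref{REG} holds uniformly in $k$, whatever the values of $a$, $\ga>0$, and $C$.
\item The third statement is gauge invariant. It shows that no modulus of continuity $o(t\log(1/t))$ holds for $\pa\cA'$ uniformly in $k$. In particular (\ref{old}) is false for $\al=1$.
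\item Two questions remain open. We do not know whether a nonlinear choice of gauge can gain the factor $\log\log R$, and we have not determined the least admissible separation when $L\leq\ell_0$.
\end{enumerate}

\pr (1.) Let $\Om_j=\{|x_1|\leq r_j\}$, where $r_k=\frac12$ and $r_j=r_{j+1}+(L-2)h_j$. This is a union of $j$-blocks, and (\ref{sep}) holds with $\ell=L-2$. Since $r_j+h_j<r_{j+1}+h_{j+1}$, we have
\be
r_j+h_j\leq r_{k-1}+h_{k-1}=\tfrac32-L^{-1}\equiv r_*\hs1\leq j\leq k-1 .
\ee
Define $u(x_1)$ to be $\frac12L^{-2}$ for $|x_1|<\frac12$, zero for $\frac12<|x_1|<r_*$, and $|x_1|-r_*$ for $|x_1|>r_*$. Let $\cA$ be a minimizer with the same multiscale average as $u\,dx_2$.

The mean of $u$ over $[\frac12,\frac32]$ is $\frac12L^{-2}$, so $dA=0$ on level $k$. For an active plaquette $p$ of level $1\leq j\leq k-1$ the set $[p]$ lies in $\frac12\leq|x_1|\leq r_*$, so $dA(p)=0$. On level $0$ we have $|dA|\leq1$.

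Let $\bar u(x_1)$ be the mean of $\cA_2$ over $x_2,\dots,x_n$. The constraints force $\bar u$ to have mean $\frac12L^{-2}$ on $[-\frac12,\frac12]$ and mean zero on $[\frac12,\frac12+L^{-1}]$. So $|\pa\bar u|\geq\frac14L^{-2}$ somewhere in the union of these intervals. Since $\pa\bar u$ is the mean of $\cF_{12}$ over $x_2,\dots,x_n$, the claim follows.
\bigskip

(2.) Let $f$ be a function on $\{0,\dots,R-1\}^2$ with $|f|\leq1$. On the unit lattice define $A_2(y)=\sum_{0\leq t<y_1}f(t,y_2)$ for $0\leq y_1\leq R$ and $0\leq y_2<R$. Extend it evenly about $y_1=R$, and then by zero. Set the other components to zero. (Here subscripts on $A$ denote components.) Then $A$ is linear in $f$ and $|dA|\leq1$. Let $\cA$ be a minimizer with $\cQ_k\cA=A$; the constraint can be met by Lemma \ref{tools}.

Suppose $\cA'$ is gauge equivalent to $\cA$ on $X$. Restrict $A'=\cQ_k\cA'$ to the plane $y_3=\dots=y_n=0$. On $[0,R]^2$ we have $|A'|\leq\sup_X|\cA'|$ and $|\pa A'|\leq\sup_X|\pa\cA'|$, and on the domain of $f$
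\be \label{curl}
\pa_1A'_2-\pa_2A'_1=f .
\ee
For $f=1$, Stokes' theorem gives $R^2\leq4R\sup|A'|$. This is the first inequality.

The second is a quantitative form of the fact that (\ref{curl}) with bounded $f$ need not have a Lipschitz solution. The nested strips we use are adapted from Burago and Kleiner \cite{BK98} and McMullen \cite{McM98}. The dual statement goes back to Ornstein \cite{Orn62}, and quantitative versions of that are in \cite{KW22}.

Let $m$ be the largest integer with $(2m)^m\leq R$, and put $\lambda=2m$. Start from $Z_0=\{0,\dots,\lambda^m-1\}^2$. Given $Z_{i-1}$, a disjoint union of squares of side $\lambda^{m-i+1}$, cut each square into $\lambda$ equal strips. The strips are horizontal for $i$ odd and vertical for $i$ even. Let $Z_i$ be the union of every second strip. Put $f=(-1)^{i-1}$ on $Z_{i-1}-Z_i$, $f=(-1)^m/3$ on $Z_m$, and $f=0$ off $Z_0$. By downward induction the mean of $f$ on $Z_i$ is $(-1)^i/3$.

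Let $\Xi=\sup_X|\pa\cA'|$, and let $\xi_i,\xi'_i$ be the means of $\pa_1A'_2,\pa_2A'_1$ on $Z_i$. By (\ref{curl}) we have $\xi_i-\xi_i'=(-1)^i/3$. Suppose $i$ is odd. The mean of $\pa_1A'_2$ along a row of a strip is the difference of two values of $A'_2$ divided by the length of the row. It changes by at most $2\Xi/\lambda$ when the row is shifted by the width of a strip. Hence $|\xi_i-\xi_{i-1}|\leq\Xi/\lambda$, and $\xi'_i-\xi'_{i-1}=\xi_i-\xi_{i-1}+\frac23$. For $i$ even the same holds with $\xi$ and $\xi'$ exchanged. So $\xi_i+\xi'_i$ grows by at least $\frac23-2\Xi/\lambda$ at each step. After $m$ steps we have $4\Xi\geq\frac23m-\Xi$. Thus $\Xi\geq2m/15\geq c_1\log R/\log\log R$.

Now suppose $\cA'$ is linear in $A$, and $\sup_X|\pa\cA'|\leq\Xi$ whenever $|f|\leq1$. Let $A^y$ be the field $A'$ obtained when $f$ is the indicator of $y$. Choosing the signs of $f$ shows that $\sum_y|\pa_\mu A^y_{\mu'}(x)|\leq\Xi$ for all $x\in[0,R]^2$ and $\mu,\mu'\in\{1,2\}$.

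Take $y\in[R/4,3R/4]^2$ and an integer $0\leq t\leq R/8$. Let $\Gamma_t$ be the square loop of side $2t+1$ centered on the plaquette at $y$. By (\ref{curl}) the circulation of $A^y$ around $\Gamma_t$ is one. The circulation is unchanged if a constant vector is subtracted from $A^y$, and so
\be
1\leq4(2t+1)\sum_{x\in\Gamma_t}\ \sum_{\mu,\mu'}|\pa_\mu A^y_{\mu'}(x)| .
\ee
For fixed $y$ the loops are disjoint. Divide by $4(2t+1)$ and sum over $t$ and $y$. This gives $R^2\log R\leq\one(R+1)^2\,\Xi$, and hence $\Xi\geq c_1\log R$.
\bigskip

(3.) The torus has side $L$. Move the origin to a corner of a unit block. On the circle let $g(t)=\textrm{sgn}\,t$ for $|t|<1$ and $g(t)=0$ otherwise. This function is odd and is constant on unit blocks. With the lattice heat semigroup put $g_s=e^{s\Delta}g$ and
\be
u(x_1,x_2)=\int_0^\infty g_s(x_1)g_s(x_2)\,ds\hs\cA=u\,dx_3 .
\ee
Then $\de\cA=0$ and $\de d\cA=g(x_1)g(x_2)\,dx_3$. Hence for any $1$-form $\cZ$
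\be
\langle d\cA,d\cZ\rangle=\sum_{y\in\bbT_k}g(y_1)g(y_2)\,(\cQ_k\cZ)_3(y),
\ee
so $\cA$ is a minimizer by (\ref{EL}). The spectral gap of $-\Delta$ bounds $\|d\cA\|$, and with it $|dA|$, uniformly in $k$. Dividing by a constant at the end will make $|dA|\leq1$.

Fix a small $t>0$ and choose lattice coordinates $t_k\leq t$ with $t_k\to t$. By the central limit theorem $g_s(t_k)$ converges, for each $s>0$, to the continuum heat flow $g_s^\infty(t)$. On the line $g-\textrm{sgn}$ is odd, bounded, and zero on $(-1,1)$. Therefore $|g_s^\infty(t)-\textrm{erf}(t/2\sqrt s)|\leq\one t$ for $s\leq1$. It follows that $g^\infty_s(t)\geq t/(4\sqrt s)$ for $t^2\leq s\leq s_0$, where $s_0>0$ is an absolute constant. By Fatou's lemma
\be
\liminf_{k\to\infty}u(t_k,t_k)\geq\int_{t^2}^{s_0}\frac{t^2}{16s}\,ds=\frac{t^2}{16}\log\frac{s_0}{t^2} .
\ee
Since $u$ is odd in each variable and $\cF_{13}=\pa_1u$,
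\be
4u(t_k,t_k)=\eta\sum_{-t_k\leq x_1<t_k}\Big(\cF_{13}(x_1,t_k)-\cF_{13}(x_1,-t_k)\Big).
\ee
So one of the differences on the right is at least $2u(t_k,t_k)/t_k$. For small $t$ this gives the stated bound.
\done

\end{document}
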